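\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tk}{\mathbf{k}}
\newcommand{\tF}{\mathbf{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_l}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rc}{\mathrm{c}}
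\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Springer correspondence for graded Lie algebras]{Nilpotent orbits in graded classical Lie algebras of characteristic 2 and the Springer correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xue proved that in characteristic 2 every irreducible equivariant local system on a nilpotent orbit of a classical Lie algebra occurs in the Springer correspondence. We extend this to $\bZ/m$-graded classical Lie algebras, with a degenerate double affine Hecke algebra in place of the Weyl group. The correspondence is bijective exactly when the nullcone has finitely many orbits, as it does for every odd $m$. For every $m$, the local systems on the orbits that are stable under scaling index a basis of the Grothendieck group of a category of modules. We find the component groups of these orbits and their number over finite fields. The results follow from a theorem valid for all reductive groups in all characteristics.
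\end{abstract}

\section{Introduction}

We work over an algebraically closed field $\tk$ of characteristic $p\geq0$; the case we have in mind is $p=2$. Sheaves have coefficients in $\Ql$ with $l\neq p$. Centralizers carry their reduced structure.

Let $G$ be of type $B$, $C$ or $D$ and let $p=2$. In \cite{X1}, Xue proves that the Springer correspondence for the Lie algebra $\Lg$ reaches every pair consisting of a nilpotent orbit and an irreducible equivariant local system. She also finds the component groups and counts the nilpotent orbits over a finite field. The correspondence is made explicit in \cite{X3}. Duals and exceptional Lie algebras are treated in \cite{X2,X4}.

In characteristic 0, the Springer correspondence is the first case of a theory of gradings $\Lg=\bigoplus_{i\in\bZ/m}\Lg_i$, in which $G_0$ acts on the nullcone $\cN\subset\Lg_1$. For $\bZ$-gradings, which we write as $m=0$, this is the theory of Kazhdan--Lusztig and Lusztig \cite{KL,L2}. For $m>0$ it is due to Vasserot \cite{V}, Lusztig--Yun \cite{LY} and Liu \cite{Li}. The simple objects of a category $\cO$ of modules over a degenerate (double) affine Hecke algebra are then matched with some, but in general not all, of the local systems on the orbits in $\cN$. These works use the Jacobson--Morozov theorem and the finiteness of the number of orbits. Both can fail in small characteristic. A $\bZ/2$-grading of $E_8$ with infinitely many orbits in its nullcone appears in \cite{He}, and infinite families for symmetric spaces in characteristic 2 appear in \cite{DSY}. The closest positive results are those of Kato \cite{K} and Antor \cite{A}, on Deligne--Langlands correspondences for exotic modules.

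Call an orbit in $\Lg_1$ \emph{conical} if it is stable under scalar multiplication. Let $\fA$ be the set of all pairs consisting of a conical orbit and an irreducible equivariant local system on it. For $G$ of type $B$, $C$ or $D$, $p=2$, and any inner grading, we prove the following (Theorem \ref{thm-main} and Corollary \ref{cor-count}).
\begin{enumerate}
\item[(1)] If $\cN$ has finitely many orbits, they are all conical, and the graded Springer correspondence is a bijection from the simple objects of $\cO$ onto the whole of $\fA$. This covers all odd $m$, all $\bZ$-gradings, and two families with $m$ even. The case $m=1$ is Xue's theorem.
\item[(2)] For every even $m>0$ there are gradings with infinitely many orbits in $\cN$. Nevertheless $\fA$ is always finite, and the Euler characteristics of the graded Springer fibers, indexed by the whole of $\fA$, form a $\bZ$-basis of the Grothendieck group of $\cO$.
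\item[(3)] The component groups of conical elements are elementary abelian 2-groups. The number of conical orbits over $\tF_q$ equals the number of simple objects of $\cO$, for every power $q$ of 2.
\end{enumerate}

We deduce these statements from Proposition \ref{prop-finite} and Theorem \ref{thm-basis}, which hold for every reductive group in every characteristic. They reduce the graded problem to the ungraded Springer correspondence for certain subgroups of maximal rank. Xue's theorem is used there as an input and is not reproved.

In place of an $\mathfrak{sl}_2$-triple we use the shortest cocharacter under which an element has weight one. This idea is modelled on Kempf's optimal cocharacters \cite{Ke}, and the resulting list of orbits resembles that of Vinberg \cite{Vi}. The main step is a triangularity with respect to the length of this cocharacter, which needs no finiteness of orbits. The complexes we use are the spiral inductions of \cite{LY}, and we study them by Ginzburg's method \cite{CG}.

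\section{The ungraded Springer correspondence}

In this section we recall Xue's theorem and collect two standard tools. If a group $H$ acts on a variety and $x$ is a point, we put $A_H(x)=Z_H(x)/Z_H^0(x)$. For an irreducible representation $\rho$ of $A_H(x)$, we denote by $IC(x,\rho)$ the corresponding simple perverse sheaf on the closure of $Hx$.

\subsection{}
Let $L$ be a connected reductive group with Lie algebra $\Ll$, Borel subgroup $B_L$ and flag variety $\cB$. Let $\Ln$ be the Lie algebra of the unipotent radical of $B_L$. In every characteristic the nilpotent variety $\cN_L$ consists of finitely many orbits (\cite{HS}, \cite[2.8]{J}). Each orbit $\rc$ satisfies $\dim(\rc\cap\Ln)\leq\frac12\dim\rc$, and the map $L\times_{B_L}\Ln\to\cN_L$ is semismall. See \cite[Lemma 6.1]{X1}, whose proof applies to any $L$.

Let $\cB_x$ be the fiber of this map at $x$, and let $\bS_L$ be the direct image of the constant perverse sheaf. We say that $(x,\rho)$ is \emph{of Springer type for $L$} if $IC(x,\rho)$ is a summand of $\bS_L$.

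\begin{theorem}[{\cite[Theorem 6.15, \S6.6, Proposition 7.1]{X1}}]\label{thm-xue}
Let $p=2$ and let $L$ be $SO_N$ or $Sp_{2n}$. Every pair $(x,\rho)$ with $x\in\cN_L$ is of Springer type. The group $A_L(x)$ is an elementary abelian $2$-group, and it is trivial for $Sp_{2n}$.
\end{theorem}

The symplectic case goes back to Spaltenstein and Kato; see \cite{X1}. The same statements hold for $GL_n$, hence for products of these groups.

\subsection{}
Let $L$ and $p$ be arbitrary again.

\begin{lemma}\label{lem-block}
$\mathrm{(i)}$ If $\cF$ is a simple equivariant perverse sheaf on $\cN_L$ and $\Ext^*_L(\bS_L,\cF)\neq0$, then $\cF$ is a summand of $\bS_L$.

$\mathrm{(ii)}$ If $\rho$ occurs in $H^*(\cB_x)$, then $(x,\rho)$ is of Springer type.
\end{lemma}
\begin{proof}
(i) Let $i:\Ln\to\cN_L$ be the inclusion. By adjunction, $\Ext^*_L(\bS_L,\cF)=H^*_{B_L}(\Ln,i^!\cF)$. The bound on $\dim(\rc\cap\Ln)$ shows that $R\Gamma_c(\Ln^-,\cF)$ lies in degrees $\leq0$, where $\Ln^-$ is opposite to $\Ln$. Dually, $R\Gamma(\Ln,i^!\cF)$ lies in degrees $\geq0$. These two complexes are isomorphic by Braden's theorem \cite[Theorem 1]{Br}, applied to a regular cocharacter. So $R\Gamma(\Ln,i^!\cF)$ is the space $\Hom(\bS_L,\cF)$, placed in degree 0. If this space is zero, all the $\Ext$ groups vanish.

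(ii) By (i) and duality, $D^b_L(\cN_L)=D'\oplus D''$, where $D'$ is generated by the simple summands of $\bS_L$ and $D''$ by the other simple perverse sheaves. Let $\cE$ be an irreducible equivariant local system on an orbit, with inclusion $j$. Then $j_!\cE$ is indecomposable, so it lies in the same factor as $IC(\cE)$. By induction on supports, $D'$ is generated by the $j_!\cE$ of Springer type. Hence no other local system occurs in the stalks of $\bS_L$.
\end{proof}

\subsection{}\label{ssec-loc}
Let $H\times\Gm$ act on a variety $Y$, and let $\cG$ be an equivariant complex. We write $H_{loc}(Y,\cG)$ for the $\Gm$-equivariant cohomology with compact supports, with the generator of $H^2_{\Gm}(pt)$ set equal to 1. It is a $\bZ/2$-graded representation of $H/H^0$ with the following properties.
\begin{enumerate}
\item[(a)] It is a subquotient of $H^*_c(Y,\cG)$, and the two define the same virtual representation.
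\item[(b)] It does not change when $Y$ is replaced by $Y^{\Gm}$.
\item[(c)] It is isomorphic to $H^*_c(Y)$ if $\Gm$ acts trivially and $\cG$ is constant.
\end{enumerate}
Here (a) follows from the spectral sequence of equivariant cohomology, (b) is the localization theorem, and (c) is the K\"unneth formula. A rational cocharacter will always act through a positive integral multiple.

\section{Conical orbits}

In this section we describe the conical orbits and their component groups in terms of ungraded nilpotent orbits.

\subsection{}
Let $G$ be a connected reductive group with maximal torus $T$ and root system $R$. Put $E_\bQ=X_*(T)\otimes\bQ$ and $E=X_*(T)\otimes\mathbb{R}$. Fix a rational inner product on $E$ that is invariant under the Weyl group. It gives a length $|y|$ to every rational cocharacter $y$ of $G$.

Fix an integer $m\geq0$ and an element $\nu\in E_\bQ$ with $\alpha(\nu)\in\bZ$ for all $\alpha\in R$. Let $\Lg_i$ be the sum of the weight spaces $\Lg_\alpha$, $\alpha\in R\cup\{0\}$, with $\alpha(\nu)\in i+m\bZ$. We call this an inner grading. Let $G_0\supset T$ be the connected subgroup with Lie algebra $\Lg_0$ generated by $T$ and root subgroups, and let $W_0$ be its Weyl group. The \emph{nullcone} $\cN$ is the set of $x\in\Lg_1$ with $0\in\overline{G_0x}$. Its elements are nilpotent in $\Lg$. If $m=0$ then $\cN=\Lg_1$, and if $m=1$ then $\cN=\cN_G$.

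\begin{lemma}\label{lem-fin}
If $m=0$, or if $m$ is invertible in $\tk$, then each $G_0$-orbit $G_0x\subset\cN$ is open in $Gx\cap\Lg_1$. In particular $\cN$ has finitely many orbits.
\end{lemma}
\begin{proof}
This is Richardson's argument \cite{R}. Let $D=\Gm$ if $m=0$ and $D=\mu_m$ otherwise. It acts on $G$ by $\Ad\nu(t)$ and on $\Lg$ by $t^{-1}\Ad\nu(t)$, with fixed space $\Lg_1$. The homeomorphism $G/Z_G(x)\to Gx$ is $D$-equivariant. The fixed locus in $G/Z_G(x)$ is smooth, and its tangent space at the base point is the image of $\Lg_0$. So $G_0x$ is open in $Gx\cap\Lg_1$. Finally, only finitely many $G$-orbits meet $\cN$.
\end{proof}

In the next lemma we write $\nu$ in the usual coordinates.

\begin{lemma}\label{lem-fin2}
Let $p=2$ and let $m>0$ be even. Suppose that $G=Sp_{2n}$ and $\nu\in\bZ^n$, or that $G=SO_{2n}$ and $\nu\in(\frac12+\bZ)^n$. Then $\cN$ has finitely many orbits.
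\end{lemma}
\begin{proof}
Grade the natural module by the values of $\nu$ modulo $m$. Then $G_0$ is the group of graded isometries, and $x\in\cN$ is a nilpotent self-adjoint map of degree 1.

Let $v$ be homogeneous. We claim that $\langle x^iv,v\rangle=0$ for all $i$. In the symplectic case this holds for odd $i$ by degree, and for even $i$ because the form is alternating. In the orthogonal case it holds for even $i$ by degree, and for odd $i$ because $\langle xu,u\rangle=0$ for all $u$. In that case the quadratic form also vanishes on homogeneous vectors, by degree.

Let $k$ be minimal with $x^k=0$, and choose homogeneous $v,w$ with $\langle x^{k-1}v,w\rangle=1$. After multiplying $w$ by a polynomial in $x^m$, we have $\langle x^iv,w\rangle=0$ for $i<k-1$. The submodule generated by $v$ and $w$ is nondegenerate. Its isometry class depends only on $k$ and the degree of $v$. We split it off and use induction.
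\end{proof}

\subsection{}
For $y\in E_\bQ$, let $L=L^y\supset T$ be the connected reductive subgroup whose roots are the $\alpha\in R$ with $\alpha(y-\nu)\in m\bZ$. These roots take integer values on $y$, so $y$ defines a $\bZ$-grading $\Ll=\bigoplus\Ll_i$. The centralizer $L_0$ of $y$ in $L$ is also the centralizer of $y$ in $G_0$. The space $\Ll_1$ is the weight one space of $y$ in $\Lg_1$.

We call $x\in\Lg_1$ conical if $\tk^*x\subset G_0x$. Conical elements lie in $\cN$. If $\cN$ has finitely many orbits, they are all conical, because $\Gm$ is connected. A rational cocharacter of $G_0$ is \emph{minimal for $x$} if $x$ has weight one for it, and it is shortest with this property.

\begin{lemma}\label{lem-min}
Let $x$ be conical and let $Z=Z_{G_0}(x)$.

$\mathrm{(i)}$ Minimal cocharacters for $x$ exist, and they form one $Z^0$-conjugacy class. If $y$ is minimal, and $y'\neq y$ commutes with $y$ and gives $x$ weight one, then $|y'|>|y|$.

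$\mathrm{(ii)}$ Let $y\in E_\bQ$ give $x$ weight one. Then $y$ is minimal among the cocharacters of $G_0$ if and only if it is minimal among those of $L_0^y$.

$\mathrm{(iii)}$ If $y\in E_\bQ$ is minimal, then $A_{L^y_0}(x)\to A_{G_0}(x)$ is an isomorphism.
\end{lemma}
\begin{proof}
The group $\tilde Z=\{(g,t)\in G_0\times\Gm\mid gx=tx\}$ maps onto $\Gm$. Let $S$ be a maximal torus of $\tilde Z$. The rational cocharacters of $S$ lying over the identity of $\Gm$ form a nonempty affine space, which has a unique shortest point. The maximal tori of $\tilde Z$ are conjugate under $Z^0$, and two commuting cocharacters lie in a common maximal torus. This proves (i). A maximal torus containing $y$ lies in $L_0^y\times\Gm$, which gives (ii).

For (iii), take $S$ containing $y$. Each component of $Z$ meets the normalizer of $S$, and this normalizer fixes the shortest point $y$. So the map is surjective. It is injective because the fixed points of a torus acting on the connected group $Z^0$ form a connected group.
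\end{proof}

\begin{proposition}\label{prop-orb}
There are finitely many conical orbits in $\Lg_1$. Let $y\in E_\bQ$ and $L=L^y$. As $x$ runs over the elements of $\Ll_1$ for which $y$ is minimal, $G_0x\mapsto Lx$ is a bijection between the conical $G_0$-orbits with minimal cocharacter $y$ and the nilpotent $L$-orbits with minimal cocharacter $y$. Moreover
\begin{equation}\label{eq-comp}
A_{G_0}(x)=A_{L_0}(x)=A_L(x).
\end{equation}
\end{proposition}
\begin{proof}
Every conical orbit meets some $\Ll_1^y$. There are only finitely many pairs $(L_0^y,\Ll_1^y)$, and each has finitely many orbits by Lemma \ref{lem-fin}. This proves the first claim.

Suppose that $y$ is minimal for both $x$ and $gx$, where $g\in G_0$. By Lemma \ref{lem-min} (i), we have $g\in L_0Z_{G_0}(x)$. Together with Lemma \ref{lem-min} (ii), this shows that the $G_0$-orbits in question correspond to the $L_0$-orbits in $\Ll_1$ for which $y$ is minimal. The same argument, applied to $L$ with $m=1$, gives the same description of the $L$-orbits. Formula \eqref{eq-comp} is Lemma \ref{lem-min} (iii) in these two situations.
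\end{proof}

Let $\fA$ be the set of $G_0$-conjugacy classes of pairs $(x,\rho)$, where $x$ is conical and $\rho$ is an irreducible representation of $A_{G_0}(x)$. Let $\fA^\circ\subset\fA$ consist of the pairs that, through \eqref{eq-comp}, are of Springer type for $L^y$, with $y$ minimal for $x$.

Let $t(L,y)$ be the number of classes of pairs of Springer type for $L$ whose orbit has minimal cocharacter $y$. Proposition \ref{prop-orb} gives
\begin{equation}\label{eq-sum}
|\fA^\circ|=\sum_{y\in E_\bQ/W_0}t(L^y,y).
\end{equation}

\section{The degenerate double affine Hecke algebra}

In this section we attach modules to the elements of $\cN$. The arguments are the usual ones for quiver Hecke algebras (\cite{VV,Sa,We}; see also \cite{L1,Li}). We include them because we need to know that the outcome does not depend on $p$.

\subsection{}
Consider the affine functions $a=\alpha-j$ on $E$, where $\alpha\in R$ and $j\in\alpha(\nu)+m\bZ$. The reflections in their zero sets generate a group $\widetilde W$. It is the affine Weyl group if $m>0$, and the Weyl group acting about the point $\nu$ if $m=0$. In both cases we call its chambers alcoves. The stabilizer of $0\in E$ is $W_0$.

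Fix an alcove $C_0$. The simple roots are the functions $a$ that define its walls and are positive on it. Let $S$ be the algebra of $\Ql$-valued polynomials on $E_\bQ$. The algebra $\bH=\Ql[\widetilde W]\otimes S$ has both factors as subalgebras, with the relations
$$s_af-{}^{s_a}\!f\,s_a=\frac{f-{}^{s_a}\!f}{a}\qquad(f\in S,\ a\text{ simple}).$$
For $m>0$ this is the degenerate double affine Hecke algebra with parameter $1/m$. For $m=0$ it is the graded affine Hecke algebra.

Let $\cO$ be the category of finitely generated $\bH$-modules on which $S$ acts locally finitely with weights in $\widetilde W\cdot0$. It does not depend on $\tk$. We write $K(\cO)$ for its Grothendieck group.

\subsection{}
For an alcove $C$, let $B_C\supset T$ be the Borel subgroup of $G_0$ whose roots are positive on $C$. Let $U_C$ be the sum of the root spaces $\Lg_\alpha\subset\Lg_1$ with $\alpha>1$ on $C$. It is $B_C$-stable and contained in $\cN$. Let $I_C$ be the direct image of $\Ql$ under the proper map
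$$G_0\times_{B_C}U_C\longrightarrow\Lg_1.$$
The fiber $\cB_x^C$ of this map at $x$ is the \emph{graded Springer fiber}. We have $I_{wC}\cong I_C$ for $w\in W_0$. Fix a Borel subgroup $B\supset T$ of $G_0$, and let $\cC$ be the set of alcoves with $B_C=B$.

By the decomposition theorem \cite{BBD}, $I_C$ is a direct sum of shifts of simple perverse sheaves. These are equivariant for $G_0\times\Gm$, where $\Gm$ acts by scaling. Let $\cP$ be the set of simple perverse sheaves that occur for some $C$. It is finite, since there are only finitely many subspaces $U_C$. Put
$$\bA=\bigoplus_{C,C'\in\cC}\Ext^*_{G_0}(I_{C'},I_C).$$

\begin{proposition}\label{prop-hecke}
The algebra $\bA$ lies in even degrees. The category $\cO$ is equivalent to the category of finitely generated $\bA$-modules $\bigoplus_CM_C$ in which each $M_C$ is finite dimensional, with nilpotent action of the positive degree part of $S$.
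\end{proposition}
\begin{proof}
The algebra $\bA$ acts on $\bigoplus_CH^*_{G_0}(\Lg_1,I_C)=\bigoplus_CS$. It contains elements that act as follows.
\begin{enumerate}
\item[(1)] Multiplication by $S$ on each summand.
\item[(2)] For adjacent alcoves $C,C'\in\cC$, the map from the $C$-summand to the $C'$-summand that is multiplication by $\alpha$ if $U_{C'}=U_C\oplus\Lg_\alpha$, and is the identity otherwise. These are Gysin maps and restriction maps.
\item[(3)] For each wall $\beta=0$ of $C\in\cC$, with $\beta$ a simple root of $G_0$, the Demazure operator $\beta^{-1}(1-s_\beta)$ on the $C$-summand.
\end{enumerate}

We show that the action is faithful and that these elements generate $\bA$. The space $\Ext^*_{G_0}(I_{C'},I_C)$ is the equivariant Borel--Moore homology of the fiber product of the two maps \cite[8.6]{CG}. This fiber product is a union of vector bundles $Z_w$, $w\in W_0$, over the $G_0$-orbits in $(G_0/B)^2$. So its homology is even and free over $S$, with basis $[\bar Z_w]$. By localization at the $T$-fixed points, $[\bar Z_w]$ acts as $\sum_{v\leq w}f_vv$, where
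$$f_w=\pm\prod_{\Lg_\alpha\subset U_C,\ \Lg_\alpha\not\subset U_{wC'}}\alpha\ \Big/\prod_{\beta>0,\ w^{-1}\beta<0}\beta$$
and $\beta$ runs over the roots of $G_0$. Hence the action is faithful.

Take a minimal gallery from $wC'$ to $C$, and move each of its alcoves into $\cC$ by $W_0$. This defines a product of operators (2) and (3). The gallery crosses each separating wall exactly once, so the product has the form $\sum_{v\leq w}f'_vv$ with $f'_w=\pm f_w$. These products therefore also form a basis over $S$.

Now consider $\bH$. Its action on the module induced from the sign character of $\widetilde W$ embeds it in $\mathrm{Frac}(S)\rtimes\widetilde W$, by
$$s_a\longmapsto\frac1a-\frac{a+1}{a}\,\mathbf{s}_a.$$
Here $\mathbf{s}_a$ is the reflection acting on functions. For $\lambda\in\widetilde W\cdot0$, let $\hat S_\lambda$ be the completion of $S$ at $\lambda$. Under the left action of $S$, the space $\bH\otimes_S\hat S_\lambda$ decomposes as $\bigoplus_\mu\hat\bH_{\mu\lambda}$. The $\mu$-component of $\sum f_w\mathbf{w}$ is the sum of the terms with $w\lambda=\mu$. The spaces $\hat\bH_{\mu\lambda}$ form an algebra $\hat\bH$, generated by the $\hat S_\lambda$ and the components of the $s_a$. Decomposition into generalized weight spaces identifies $\cO$ with the finitely generated $\hat\bH$-modules on which the maximal ideals of the $\hat S_\lambda$ act locally nilpotently.

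The map $C=wC_0\mapsto\lambda=w^{-1}\cdot0$ is a bijection $\cC\to\widetilde W\cdot0$. We identify $\hat S_\lambda$ with $\hat S_0$ by $w$. Put $b=wa$, so that $b(0)=a(\lambda)$.

If $b(0)=0$, then $s_a+1$ becomes a unit times the operator (3). If $b(0)\neq0$, the diagonal component of $s_a$ lies in $\hat S_0$. The other component goes from $C$ to its neighbour $C'$ across the wall $b=0$, and is multiplication by $(1-b)/b$. This is a unit unless $b(0)=1$. In that case $b=1-\alpha$ with $\Lg_\alpha\subset\Lg_1$, which is exactly the case $U_{C'}=U_C\oplus\Lg_\alpha$. So this component is always a unit times the operator (2). Thus $\hat\bH$ is the completion of $\bA$, and the proposition follows.
\end{proof}

\subsection{}
The algebra $\bA$ is Morita equivalent to the $\Ext$-algebra of $\bigoplus_{\cF\in\cP}\cF$. By \cite[8.6]{CG}, the objects of $\cO$ therefore have finite length, and the simple objects are the modules $V_\cF$, $\cF\in\cP$, formed by the multiplicity spaces of $\cF$ in the $I_C$. Since $\bA$ is even, each $\cF$ occurs with shifts of a single parity. Let $\epsilon_\cF=\pm1$ record this parity.

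For $x\in\cN$, the even and odd parts of $\bigoplus_{C\in\cC}H^*(\cB^C_x)$ are objects of $\cO$, with a commuting action of $A_{G_0}(x)$. For an irreducible representation $\rho$ of this group, define
$$M(x,\rho)=\Big[\bigoplus_C\Hom(\rho,H^{even}(\cB_x^C))\Big]-\Big[\bigoplus_C\Hom(\rho,H^{odd}(\cB_x^C))\Big]\in K(\cO).$$
For an equivariant complex $\cF$, put $\chi_{x,\rho}(\cF)=\sum_i(-1)^i[\mathcal{H}^i_x\cF:\rho]$. The perverse filtration on the stalks of the $I_C$ gives, as in \cite[8.6]{CG},
\begin{equation}\label{eq-M}
M(x,\rho)=\sum_{\cF\in\cP}\epsilon_\cF\,\chi_{x,\rho}(\cF)\,[V_\cF].
\end{equation}
We denote by $\cK$ the span of $\cP$ in the Grothendieck group of $D^b_{G_0}(\Lg_1)$.

\section{Springer correspondence}

The group $G$ and the characteristic are arbitrary until \S\ref{ssec-cl}.

\subsection{}
We begin with $\bZ$-gradings. We write $(L,y)$ for $(G,\nu)$ when $m=0$.

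\begin{proposition}\label{prop-Z}
Let $x\in\Ll_1$ and let $\rho$ be an irreducible representation of $A_{L_0}(x)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $IC(x,\rho)\in\cP$.
\item[(b)] $\rho$ occurs in $H^*(\cB_x^C)$ for some $C$.
\item[(c)] $\rho$ occurs in the restriction of a representation $\rho'$ of $A_L(x)$ such that $(x,\rho')$ is of Springer type for $L$.
\end{enumerate}
If they hold, the extension by zero of the local system $\rho$ on $L_0x$ has its class in $\cK$.
\end{proposition}
\begin{proof}
Clearly (a) implies (b). The components of the fixed locus of $y$ in the flag variety of $L$ are indexed by $\cC$, and the fixed locus of $y$ in $\cB_x$ is $\bigsqcup_{C\in\cC}\cB_x^C$. By \S\ref{ssec-loc}, condition (b) implies that $\rho$ occurs in $H^*(\cB_x)$. Now Lemma \ref{lem-block} (ii) gives (c).

Assume (c). Let $i:\Ll_{\geq1}\to\Ll$ be the inclusion and $\pi:\Ll_{\geq1}\to\Ll_1$ the projection, and put $\Phi=\pi_!i^*$. Let $P\subset L$ be the parabolic subgroup with Lie algebra $\Ll_{\geq0}$. Partition the inverse image of $\Ll_{\geq1}$ in $L\times_{B_L}\Ln$ according to the $P$-orbits on $\cB$. Each piece is an iterated affine space bundle over some $L_0\times_BU_C$, compatibly with $\pi$. So $\Phi(\bS_L)$ is an iterated extension of shifts of the $I_C$. It follows that all composition factors of its perverse cohomology sheaves lie in $\cP$. The same is then true for its summand $\cG=\Phi(IC(x,\rho'))$.

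Let $\Gm$ act on $\Ll$ by $t^{-1}\Ad y(t)$. This action preserves $Lx$ and contracts each fiber of $\pi$ to its base point. Hence $\cG$ is supported on $\overline{Lx}\cap\Ll_1$. By Lemma \ref{lem-fin}, $L_0x$ is open in this set.

The boundary of $Lx$ is closed and $\Gm$-stable, so $\pi^{-1}(x)\cap\overline{Lx}$ lies in $Lx$. Up to a universal homeomorphism, this intersection is the attracting cell of the base point in the smooth variety $L/Z_L(x)$. It is thus an affine space, by the theorem of Bia{\l}ynicki-Birula. It lifts to the attracting cell of the base point in $L/Z_L^0(x)$, so the local system $\rho'$ is constant on it. Therefore $\cG|_{L_0x}$ is a shift of $\rho'|_{L_0x}$. So $IC(x,\rho)$ is a composition factor of a perverse cohomology sheaf of $\cG$, which proves (a).

Every pair that occurs in a stalk of a member of $\cP$ satisfies (b), hence (a). The last assertion follows by induction on the dimension of the orbit.
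\end{proof}

\subsection{}
Now let $m$ be arbitrary. For $y\in E_\bQ$, the walls through $y$ are exactly the walls for the $\bZ$-graded group $(L^y,y)$. So each alcove of $G$ lies in an alcove of $(L^y,y)$, and each alcove of $(L^y,y)$ contains a unique alcove of $G$ with $y$ in its closure.

\begin{lemma}\label{lem-van}
If $(x,\rho)\in\fA\setminus\fA^\circ$, then $\chi_{x,\rho}$ vanishes on $\cK$.
\end{lemma}
\begin{proof}
We may assume that a minimal cocharacter $y$ for $x$ lies in $E_\bQ$. Put $L=L^y$. The group $Z_{L_0}(x)\times\Gm$ fixes $x$, where $\Gm$ acts by $t^{-1}\Ad y(t)$. Let $\cF\in\cP$ occur in $I_C$. Up to a change of parity, $H_{loc}(\{x\},\cF)$ is a summand of $H_{loc}(\cB^C_x,\Ql)$. The latter is the cohomology of the fixed locus of $y$ in $\cB_x^C$.

The components of the fixed locus of $y$ in $G_0/B_C$ are the $L_0wB_C/B_C$ with $w\in W_0$. Such a component meets $\cB_x^C$ in the graded Springer fiber of $(L,y)$ for the alcove containing $wC$. By \eqref{eq-comp} and Proposition \ref{prop-Z}, $\rho$ does not occur in the cohomology of these fibers. We conclude by \S\ref{ssec-loc} (a).
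\end{proof}

\begin{lemma}\label{lem-tri}
The map $\chi=(\chi_{x,\rho}):\cK\to\bZ^{\fA^\circ}$ is surjective.
\end{lemma}
\begin{proof}
Let $(x,\rho)\in\fA^\circ$, with minimal cocharacter $y\in E_\bQ$. Put $L=L^y$ and $\rc=L_0x$. Let $P\subset G_0$ be the parabolic subgroup whose roots satisfy $\alpha(y)\geq0$. Let $\Lg_1^{\geq1}$ and $\Lg_1^{>1}$ be the sums of the weight spaces of $y$ in $\Lg_1$ with weights $\geq1$ and $>1$. For an $L_0$-equivariant complex $\cG$ on $\Ll_1$, pull $\cG$ back to $\Lg_1^{\geq1}$, extend it equivariantly to $G_0\times_P\Lg_1^{\geq1}$, and take the direct image on $\Lg_1$. Call the result $\Ind\cG$.

Let $C'$ be an alcove of $(L,y)$, and let $C\subset C'$ be the alcove of $G$ with $y$ in its closure. Then $U_C=U_{C'}\oplus\Lg_1^{>1}$ and $B_C\subset P$, so $\Ind I_{C'}=I_C$. Hence $\Ind$ maps the group $\cK$ of $(L,y)$ into that of $G$. Let $\cE$ be the local system on $\rc$ given by $\rho$, and let $j:\rc\to\Ll_1$ be the inclusion. By Proposition \ref{prop-Z}, the class of $\Delta=\Ind(j_!\cE)$ lies in $\cK$.

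Let $(x',\rho')\in\fA^\circ$ have minimal cocharacter $y'$. We claim that
\begin{equation}\label{eq-tri}
\text{if }|y'|\leq|y|,\text{ then}\quad
\chi_{x',\rho'}(\Delta)=\begin{cases}1&\text{if }(x',\rho')\text{ is conjugate to }(x,\rho),\\0&\text{otherwise.}\end{cases}
\end{equation}
The lemma follows from \eqref{eq-tri} by descending induction on $|y|$.

The stalk of $\Delta$ at $x'$ is the compactly supported cohomology of
$$Y=\{gP\in G_0/P\mid g^{-1}x'\in\rc+\Lg_1^{>1}\},$$
with coefficients in the local system coming from $\cE$. On $\Ll_1$, scaling is given by the central cocharacter $y$ of $L_0$. So $\rc$ is stable and $\cE$ is equivariant under scaling, after passing to a finite cover of $\Gm$. Thus $y'$ acts on $Y$ and on the local system. It commutes with the centralizer of $y'$ in $Z_{G_0}(x')$, which meets every component of $Z_{G_0}(x')$. By \S\ref{ssec-loc}, we may compute $\chi_{x',\rho'}(\Delta)$ on the fixed locus of $y'$ in $Y$.

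Let $gP$ be a fixed point. Then $y''=g^{-1}y'g$ is a rational cocharacter of $P$. After changing $g$ by an element of $P$, we have $y''\in E_\bQ$. The element $g^{-1}x'$ has weight one for $y''$, and hence so does its component $x''\in\rc$. Now $y$ is minimal for $x''$ and commutes with $y''$. By Lemma \ref{lem-min} (i), we have $|y'|=|y''|\geq|y|$, with equality only if $y''=y$.

If $|y'|\leq|y|$, it follows that $y''=y$, and so $g^{-1}x'=x''\in\rc$. Thus there is no fixed point unless $x'$ is conjugate to $x$. In that case we may take $x'=x$ and $y'=y$. Then $g$ centralizes $y$, so $g\in L_0$. The only fixed point is therefore $P$, and it contributes $\rho$. This proves \eqref{eq-tri}.
\end{proof}

\subsection{}
We first draw the conclusion when there are finitely many orbits.

\begin{proposition}\label{prop-finite}
If $\cN$ has finitely many orbits, then $\cP=\{IC(x,\rho)\mid(x,\rho)\in\fA^\circ\}$. Hence $V_{IC(x,\rho)}\mapsto(x,\rho)$ is a bijection from the simple objects of $\cO$ to $\fA^\circ$.
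\end{proposition}
\begin{proof}
All orbits in $\cN$ are conical, so each member of $\cP$ is $IC(x,\rho)$ for some $(x,\rho)\in\fA$. Since $\chi_{x,\rho}(IC(x,\rho))=\pm1$, Lemma \ref{lem-van} shows that $(x,\rho)\in\fA^\circ$. By Lemma \ref{lem-tri}, $|\cP|\geq|\fA^\circ|$.
\end{proof}

This has a consequence for ungraded Lie algebras, which we need for the general case.

\begin{lemma}\label{lem-t}
Let $y\in E_\bQ$ take integer values on the roots of $L$. The number $t(L,y)$ depends only on $y$, the root datum of $L$ and the inner product. In particular it is independent of $p$.
\end{lemma}
\begin{proof}
We use induction on the semisimple rank of $L$. The centre of $L$ acts trivially on $\Ll$. So $t(L,y)=0$ unless $y$ is orthogonal to the central cocharacters, which we now assume.

Apply \eqref{eq-sum} to the $\bZ$-graded group $(L,y)$. By Lemma \ref{lem-fin} and Proposition \ref{prop-finite}, the left side is the number of simple objects of $\cO$, which is independent of $p$. On the right, $L^{y'}$ is the Levi subgroup that centralizes $y'-y$. It equals $L$ only if $y'-y$ is central, and among these terms only $t(L,y)$ can be nonzero. All other terms are independent of $p$ by induction.
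\end{proof}

\begin{theorem}\label{thm-basis}
Let $G$ be a connected reductive group in any characteristic, with any inner grading. The classes $M(x,\rho)$ with $(x,\rho)\in\fA^\circ$ form a $\bZ$-basis of $K(\cO)$. For $(x,\rho)\in\fA\setminus\fA^\circ$ we have $M(x,\rho)=0$.
\end{theorem}
\begin{proof}
By \eqref{eq-sum} and Lemma \ref{lem-t}, the number $|\fA^\circ|$ is independent of $p$. So is $|\cP|$, the number of simple objects of $\cO$. For $p=0$ the two are equal, by Lemma \ref{lem-fin} and Proposition \ref{prop-finite}. They are therefore equal for every $p$. So the surjection $\chi$ of Lemma \ref{lem-tri} is a map between free abelian groups of the same finite rank, and it is an isomorphism. Both assertions now follow from \eqref{eq-M} and Lemma \ref{lem-van}.
\end{proof}

\subsection{}\label{ssec-cl}
We come to the classical groups.

\begin{theorem}\label{thm-main}
Let $p=2$, and let $G$ be $SO_N$, $Sp_{2n}$, or an adjoint group of type $B$, $C$ or $D$. Fix any inner grading.

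$\mathrm{(i)}$ The classes $M(x,\rho)$, where $x$ runs over the conical orbits and $\rho$ over all irreducible representations of $A_{G_0}(x)$, form a $\bZ$-basis of $K(\cO)$.

$\mathrm{(ii)}$ The map $V_\cF\mapsto\cF$, from the simple objects of $\cO$ to the simple $G_0$-equivariant perverse sheaves on $\cN$, is a bijection if and only if $\cN$ has finitely many orbits. This is the case if $m$ is odd, if $m=0$, and for the gradings of Lemma \ref{lem-fin2}.
\end{theorem}
\begin{proof}
If $G$ is $SO_N$ or $Sp_{2n}$, each $L^y$ is a product of general linear groups and of special orthogonal or symplectic groups. By Theorem \ref{thm-xue}, every pair for $L^y$ is of Springer type.

The isogeny from $G$ to its adjoint group is bijective on points and on nilpotent varieties \cite[\S6.6]{X1}. The same is then true of its restriction to $L^y$, so the conclusion also holds for adjoint groups.

Thus $\fA^\circ=\fA$, and (i) follows from Theorem \ref{thm-basis}. If $\cN$ has finitely many orbits, the map in (ii) is bijective by Proposition \ref{prop-finite}. Otherwise it cannot be bijective, since $\cP$ is finite. The last sentence follows from Lemmas \ref{lem-fin} and \ref{lem-fin2}.
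\end{proof}

\section{Component groups and the number of orbits over $\tF_q$}

In this section $G$ is as in Theorem \ref{thm-main}. We take $\tk=\bar\tF_q$, where $q$ is any power of 2, and we take $G$ and $T$ split over $\tF_q$. Let $t_0(L,y)$ be the number of irreducible representations of the Weyl group of $L$ whose Springer orbit in characteristic 0 has Jacobson--Morozov cocharacter conjugate to $2y$.

\begin{corollary}\label{cor-count}
$\mathrm{(i)}$ Let $x\in\Lg_1$ be conical, with minimal cocharacter $y\in E_\bQ$. Then $A_{G_0}(x)=A_{L^y}(x)$ is an elementary abelian $2$-group. It is trivial in type $C$. In types $B$ and $D$ its rank is read off from the orbit $L^yx$ by \cite[Proposition 7.1]{X1}.

$\mathrm{(ii)}$ The number of $G_0(\tF_q)$-orbits of conical elements in $\Lg_1(\tF_q)$ is independent of $q$. It equals the number of simple objects of $\cO$, which is
$$\sum_{y\in E_\bQ/W_0}t_0(L^y,y).$$
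When $\cN$ has finitely many orbits, this is the number of all $G_0(\tF_q)$-orbits in $\cN(\tF_q)$.
\end{corollary}
\begin{proof}
Part (i) follows from \eqref{eq-comp} and Theorem \ref{thm-xue}.

For (ii), the space $\Ext^0_{G_0}(I_C,I_C)$ is spanned by classes of equivariant cycles defined over $\tF_q$. So Frobenius acts trivially on it, and it fixes the isomorphism class of each $\cF\in\cP$. By \eqref{eq-M}, two pairs in the same Frobenius orbit have the same class $M(x,\rho)$. By Theorem \ref{thm-main} (i), Frobenius therefore acts trivially on $\fA$. Hence each conical orbit is defined over $\tF_q$, and Frobenius acts trivially on its abelian component group. By Lang's theorem the number of rational orbits is $|\fA|$, which is the rank of $K(\cO)$.

It remains to see that $t(L,y)=t_0(L,y)$, and by Lemma \ref{lem-t} we may check this in characteristic 0. Let $h$ be a Jacobson--Morozov cocharacter for a nilpotent element $x$. The Weyl element of the corresponding $SL_2$ sends $h$ to $-h$ and fixes a maximal torus of $Z_L(x)$ pointwise. So $h$ is orthogonal to that torus, and $h/2$ is minimal for $x$.
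\end{proof}

\section{Complements}

We give an example with infinitely many orbits, compare the case $m=1$ with \cite{X1}, and say what is left open.

\subsection{Example}
Let $p=2$, $G=Sp_4$, $m=2$ and $\nu=(\frac12,\frac12)$. Then $G_0=GL(V)$, where $V$ has a basis $e_1,e_2$. The space $\Lg_1$ consists of the pairs $(b,b')$ of symmetric tensors in $V\otimes V$ and in $V^*\otimes V^*$. Such pairs are studied in \cite{Wa}. Put
$$r=e_1\otimes e_1,\qquad a=e_1\otimes e_2+e_2\otimes e_1,\qquad r'=e_2^*\otimes e_2^*.$$
Up to exchanging $V$ and $V^*$, the conical orbits and their minimal cocharacters are as follows.
$$\begin{array}{c|cccccc}
x&(0,0)&(r,0)&(a,0)&(a+r,0)&(r,r')&(a,r')\\ \hline
y&(0,0)&(\frac12,0)&(\frac12,\frac12)&(\frac12,\frac12)&(\frac12,-\frac12)&(\frac32,-\frac12)
\end{array}$$
The exchange fixes only the orbits of $(0,0)$ and $(r,r')$. So there are ten conical orbits, all with connected centralizer. In characteristic 0 there are eight orbits in $\cN$, and $\fA^\circ$ again has ten elements.

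The remaining orbits in $\cN$ are those of $(a+r,cr')$ with $c\in\tk^*$, and their images under the exchange. These elements lie in $\cN$ because their weights are positive on $(2,-1)$. We have $(a+r)(\xi,\xi)=\xi(e_1)^2$ for $\xi\in V^*$. So the stabilizer of $a+r$ fixes $e_1$. It also has determinant 1, and hence it fixes $e_2^*$. Distinct values of $c$ therefore give distinct orbits, and none of them is conical.

For any even $m>0$, take $G=Sp_{2m}$, and let $\nu$ have each of $\frac12,\frac32,\dots,\frac{m-1}2$ twice as a coordinate. An element of $\Lg_1$ is then a chain of linear maps between $m/2$ planes, with a symmetric tensor at each end. Taking these maps to be identities, we obtain the same infinite family in $\cN$.

\subsection{}
Let $m=1$. For a suitable alcove we have $U_C=\Ln$, and then $I_C$ is a shift of $\bS_G$. Every $\cF\in\cP$ is already a summand of $\bS_G$. Indeed, $\Ext^*_G(I_C,\cF)$ is, up to a shift, the $T$-equivariant cohomology of $\cF$ with supports in $U_C$. By localization at the origin, its rank over $S$ does not depend on $C$. It is a summand of a free $S$-module, and it is nonzero for some $C$. So $\Ext^*_G(\bS_G,\cF)\neq0$, and Lemma \ref{lem-block} (i) applies. Thus Theorem \ref{thm-main} (ii) for $m=1$ is the bijectivity theorem of \cite{X1}.

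\subsection{}
When $\cN$ has infinitely many orbits, we have shown that $\fA^\circ$ indexes a basis of $K(\cO)$. We have not constructed a natural bijection between $\fA^\circ$ and the simple objects in that case. Also, $M(x,\rho)$ is defined as an alternating sum, and we neither use nor prove the vanishing of the odd cohomology of the fibers $\cB_x^C$.

\end{document}
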